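# Existence and stability of dynamic solutions of next generation neural field models with delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the neural field equation for a ring of theta neurons, allowing a general coupling function and a general joint distribution of synaptic delays and conduction speeds. Its traveling waves and breathing bumps have so far been obtained by numerical continuation, with stability tested by simulation. We prove global existence theorems whose hypotheses concern the linearizations about stationary states. From the self-consistency equation we construct an analytic function whose zeros decide the nonlinear stability of any periodic solution, apart from critical cases. For traveling waves with cosine coupling and distributed delays it reduces exactly to a $3\times3$ determinant. Finally, for weak coupling and weak heterogeneity, we show that the most strongly amplified wavenumber carries waves that are stable at every delay at which they exist. The number of coexisting stable waves grows at least linearly with the delay.

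## 1. Introduction

Signals between neurons arrive late, and the lag can turn a steady pattern of activity into a moving or oscillating one. For classical neural fields with delays there is a rigorous local bifurcation theory [1], and waves and bumps can be analyzed explicitly when the firing rate is a step function [2]. Next generation neural fields are instead derived from networks of spiking neurons by the Ott/Antonsen ansatz [3, 4]. At each point in space they are Riccati equations, so their periodic solutions can be sought self-consistently [5, 6, 7].

Omel'chenko and Laing [8] applied this idea to rings of theta neurons with distributed or conduction delays. They located Hopf bifurcations of uniform and bump states, and numerically followed the resulting traveling waves and breathing bumps. The existence of these branches was not proved. Their stability was examined by simulation, and the authors note that their method cannot determine it. They also name distributions of conduction speeds as a possible extension. A later analysis of theta neurons with distributed delays [9] treats equilibria and Hopf points of an all-to-all network of identical neurons. Without delays, the essential spectrum of breathing bumps was found in [6], following the treatment of breathing chimeras in [10].

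In this paper we address existence and stability for a class of models containing all three models of [8]. We obtain the following results.

- Under conditions that we verify for the conduction delay example of [8], an instability of the uniform state forces a traveling wave to exist, however far the parameters are from the bifurcation (Theorem 3.2). A count of loop gains gives global branches in other symmetry classes too (Theorem 3.4).
- The nonlinear stability of a periodic solution can be read from the linearized self-consistency equation (Theorem 4.1 and Corollary 4.2). A single test covers all delays at which the solution reappears (Theorem 4.3).
- For weak coupling and heterogeneity, arbitrarily many stable waves coexist when the delay is long enough (Theorem 5.1).

The underlying network is

$$\frac{d\theta_j}{dt}=1-\cos\theta_j+(1+\cos\theta_j)\big(\eta_j+\kappa I_j(t)\big),\qquad j=1,\dots,N,$$

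where the $\eta_j$ follow a Lorentzian distribution with center $\eta_0$ and half-width $\Delta>0$. The neurons lie on the ring $\mathbb T=\mathbb R/2\pi\mathbb Z$ and emit pulses $\frac23(1-\cos\theta)^2$. A pulse traveling a distance $|y|\le\pi$ has weight $G(y)$ and arrives after a time $\tau+s+\sigma|y|$. Here $\tau\ge0$ is fixed and $(s,\sigma)$ has a probability distribution $S$ on $[0,\infty)^2$. We assume that $G\in C^1(\mathbb T)$ is even and that $\int e^{\beta_0(s+\pi\sigma)}dS<\infty$ for some $\beta_0>0$.

The models of [8] have $G(x)=A+B\cos x$ and one of two types of delay.

(i) *Distributed delays:* $\sigma=0$, and $s$ either has density $a^{-2}se^{-s/a}$ or is uniform on $[0,a]$.

(ii) *Conduction delays:* $s=0$ and $\sigma=1/c$.

## 2. Methods

In the continuum limit the local order parameter $z(x,t)$, with $|z|\le1$, satisfies [4, 8]

$$\frac{\partial z}{\partial t}=\frac{(iJ-\Delta)(1+z)^2-i(1-z)^2}{2},\qquad J=\eta_0+\kappa\,\mathcal K H(z),\tag{2.1}$$

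where $H(z)=1-\frac43\operatorname{Re}z+\frac13\operatorname{Re}z^2\in[0,\frac83]$ and

$$(\mathcal Kf)(x,t)=\int_{-\pi}^{\pi}G(y)\int f(x-y,\;t-\tau-s-\sigma|y|)\,dS\,dy .$$

In particular $|J|\le J_*:=|\eta_0|+\frac83|\kappa|\,\|G\|_{L^1}$. In the variable $w=(1-z)/(1+z)$ we have

$$\frac{\partial w}{\partial t}=\Delta-iJ+iw^2,\qquad H=\operatorname{Re}h(w),\qquad h(w)=\frac{4w(1+2w)}{3(1+w)^2},\qquad h'(w)=\frac{4(1+3w)}{3(1+w)^3}.\tag{2.2}$$

The operator $\mathcal K$ multiplies $e^{inx+\lambda t}$ by $e^{-\lambda\tau}Q_n(\lambda)$, where

$$Q_n(\lambda)=Q_{-n}(\lambda)=\int_{-\pi}^{\pi}G(y)e^{-iny}\int e^{-\lambda(s+\sigma|y|)}dS\,dy .$$

We write $G_n=Q_n(0)$, and $C$ denotes various constants. Parseval's identity and an integration by parts give

$$\sum_n|Q_n(\lambda)|^2\le C\quad(\operatorname{Re}\lambda\ge-\beta_0/2),\qquad |Q_n(i\nu)|\le C\,\frac{1+|\nu|}{|n|}\quad(\nu\in\mathbb R,\ n\ne0).\tag{2.3}$$

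Taking $x-y$ as the integration variable and differentiating under the integral shows that

$$\|\mathcal Kf\|_{C^1}\le C\big(\|f\|_\infty+\|\partial_tf\|_\infty\big).\tag{2.4}$$

On bounded time intervals, (2.4) remains true if the norms on the right carry a weight $e^{-\beta|t|}$ with $\beta\le\beta_0/2$.

The first assertion of the next lemma is due to Omel'chenko [5]. We also need bounds that are uniform in the period.

**Lemma 2.1.** *For every continuous periodic real function $J(t)$, the Riccati equation in (2.1) has exactly one periodic solution with $|z|\le1$, and it has the period of $J$. The corresponding $w$ lies in a compact subset of $\{\operatorname{Re}w>0\}$, and*

$$\Big|\exp\int_{t'}^{t}iw\Big|\le Ce^{-\beta(t-t')/2}\qquad(t\ge t').\tag{2.5}$$

*The compact set and the constants $C,\beta>0$ depend only on $\Delta$ and a bound for $|J|$.*

*Proof.* The function $p=1-|z|^2$ satisfies

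$$\dot p=-\big[(J-1)\operatorname{Im}z+\Delta(1+\operatorname{Re}z)\big]p+\Delta|1+z|^2 .$$

The closed disc is therefore forward invariant, and Brouwer's theorem gives a periodic solution. Any periodic solution in the disc obeys $p(t)\ge C^{-1}\int_{t-1}^t|1+z|^2$. The vector field is bounded, and it equals $-2i$ at $z=-1$ for every $J$. Solutions thus cross a fixed neighborhood of $-1$ at a speed bounded below, so the integral has a uniform positive lower bound. This gives the compact set.

For $R=\operatorname{Re}w$, equation (2.2) yields $\operatorname{Re}(iw)=(\dot R-\Delta)/(2R)$. Integration gives (2.5), with $\beta=\Delta/\sup R$. Finally, two solutions with inputs $J_1,J_2$ satisfy

$$\frac{d}{dt}(w_1-w_2)=i(w_1+w_2)(w_1-w_2)-i(J_1-J_2),\tag{2.6}$$

and uniqueness follows from (2.5). ∎

From now on $\beta$ corresponds to the bound $J_*$, and is decreased if necessary so that $\beta\le\beta_0/2$.

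To describe solutions of period $T=2\pi/\omega$ we put $\vartheta=\omega t$ and regard $J$ as an element of $C(\mathbb T^2)$. Angle brackets denote the average over $\vartheta$. Applying Lemma 2.1 at each $x$ defines the output $H=\mathcal H_\omega(J)$. By (2.5) and the implicit function theorem, $H$ and $\partial_\vartheta H$ depend smoothly on $(\omega,J)$.

For inputs bounded by $J_*$, equations (2.5) and (2.6) give

$$\|\mathcal H_\omega(J_1)-\mathcal H_\omega(J_2)\|_{L^2}\le C_0\|J_1-J_2\|_{L^2},\qquad \|H-\langle H\rangle\|_\infty\le C\min(1,\omega^{-1})\,\|J-\langle J\rangle\|_\infty,\tag{2.7}$$

with $C_0$ and $C$ independent of $\omega$. For the second inequality take $J_2=\langle J\rangle$ in (2.6), which bounds both $w_1-w_2$ and $\dot w_1$.

Let $\mathcal K_{\omega,\phi}$ multiply $e^{i(nx+j\vartheta)}$ by $e^{-ij\phi}Q_n(ij\omega)$, and consider

$$J=\mathcal F(\omega,\phi,r,J):=\eta_0+\kappa\,\mathcal K_{\omega,\phi}\big[(1-r)\langle H\rangle+rH\big],\qquad H=\mathcal H_\omega(J).\tag{2.8}$$

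For $r=1$ this is the self-consistency equation of [8]. Each of its solutions solves (2.1) at all delays with $\omega\tau\equiv\phi\pmod{2\pi}$, which is the reappearance property of [11]. The parameter $r\in[0,1]$ is a homotopy parameter.

**Lemma 2.2.** *The map $\mathcal F$ is $C^1$ and completely continuous, and it commutes with translations and with the reflection $x\mapsto-x$. Solutions of (2.8) lie in $C^1(\mathbb T^2)$ and satisfy $|J|\le J_*$. There are constants $\omega_+,r_0>0$ such that every nonstationary solution has $\omega\le\omega_+$ and $r\ge r_0$.*

*Proof.* Regularity and compactness follow from (2.4) and the smoothness of $\mathcal H_\omega$. The symmetries hold because $G$ is even, and the bound holds because $0\le H\le\frac83$. For the last claim, apply (2.7) to the identity $J-\langle J\rangle=r\kappa\mathcal K_{\omega,\phi}(H-\langle H\rangle)$. ∎

## 3. Existence of dynamic solutions

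### 3.1. Stationary states

A stationary state $Z$ with input $J(x)$ has $w=\sqrt{J+i\Delta}$, the root being in the first quadrant, and output $F(J):=\operatorname{Re}h(w)$. By (2.2), a perturbation $e^{\lambda t}$ of the input changes the output by $\chi e^{\lambda t}$, where

$$\chi(J,\lambda)=\frac12\left[\frac{-ih'(w)}{\lambda-2iw}+\frac{i\,\overline{h'(w)}}{\lambda+2i\overline w}\right].\tag{3.1}$$

Let $L_Z(\lambda)$ multiply a function of $x$ by $\chi(J(x),\lambda)$, and then multiply its $n$th Fourier coefficient by $\kappa Q_n(\lambda)$. This operator is Hilbert–Schmidt and analytic for $\operatorname{Re}\lambda>-\beta$, with norm $O(1/|\lambda|)$. The derivative $D_J\mathcal F$ at $Z$ acts as $L_Z(0)$ on stationary perturbations, and as $re^{-ij\phi}L_Z(ij\omega)$ on the temporal harmonic $j\ge1$.

We solve (2.8) in one of three invariant subspaces $Y\subset C(\mathbb T^2)$:

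- traveling waves, that is, functions of $kx+\vartheta$;
- even functions of $x$, which include breathing bumps;
- even functions of $x$ that are invariant under $(x,\vartheta)\mapsto(x+\pi,\vartheta+\pi)$, which include standing waves.

Time shifts define a circle action on $Y$, and $Y_j$ denotes the subspace of the $j$th temporal harmonic. We use the global Hopf bifurcation theorem for equivariant compact maps in the following form.

**Proposition 3.1** ([12, 13]; see also [14]). *Let $\mathcal P\subset\mathbb R^2$ be open and let $\mathcal F:\mathcal P\times Y\to Y$ be $C^1$, completely continuous and equivariant. Suppose that on $Y_0$ the map does not depend on $p\in\mathcal P$ and has finitely many fixed points $Z$, all nondegenerate, with Leray–Schauder indices $\iota(Z)=\pm1$.*

*Call $(p,Z)$ singular if $1-D_J\mathcal F(p,Z)$ is not invertible, and suppose that singular points are isolated. Define the crossing number of $(p,Z)$ as $\iota(Z)$ times the winding number about $p$ of the determinant of $1-D_J\mathcal F(\cdot,Z)$ on $Y_1$. Let $\mathcal S$ be the closure in $\mathcal P\times Y$ of the set of nonstationary fixed points.*

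*Then $\mathcal S$ contains every singular point with nonzero crossing number, and the crossing numbers in each compact component of $\mathcal S$ sum to zero.*

Determinants of Hilbert–Schmidt perturbations of the identity are understood as regularized determinants $\det_2$ [15]. The regularizing factor is an exponential, so it affects neither zeros nor winding numbers.

### 3.2. Traveling waves

For a uniform state $Z$ with input $m$, define the loop gain

$$\ell_k(\lambda)=\kappa e^{-\lambda\tau}Q_k(\lambda)\chi(m,\lambda).$$

The characteristic equation for wavenumber $k$ is $\ell_k(\lambda)=1$. Let $N_k(Z)$ be the number of its roots with $\operatorname{Re}\lambda>0$, counted with multiplicity. In the class of traveling waves, $\iota(Z)=\operatorname{sign}(1-\ell_0(0))$.

**Theorem 3.2.** *Fix $k\ge1$ and all parameters. Suppose that every uniform state has $\ell_0(0)\ne1$, and $\ell_{jk}(i\nu)\neq1$ for all $j\ge1$ and $\nu\in\mathbb R$. Assume one of the following:*

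(a) *$C_0\sup_{j\ge1}|\kappa G_{jk}|<1$;*

(b) *$k=1$, $G=A+B\cos x$, $\sigma=0$, $\kappa B>0$, and the mean delay $\bar\tau=\tau+\int s\,dS$ is at least $0.7\pi\kappa B$.*

*If*

$$\sum_{Z\ \mathrm{uniform}}\iota(Z)\,\lfloor N_k(Z)/2\rfloor\ne0,\tag{3.2}$$

*then (2.1) has a nonconstant solution $z(kx+\omega t)$ with $\omega>0$.*

Condition (a) holds for every $k\ge2$ when $G=A+B\cos x$. For any other $G$ it holds for all large $k$.

*Proof.* We take $\phi=\omega\tau$ in (2.8) and use $(\omega,r)$ as parameters. Appendix A establishes two facts. First, there is $\omega_->0$ such that no nonstationary solution has $\omega\le2\omega_-$ and $r\in[0,1]$. Second, $\ell_k'(0)<0$ whenever $\ell_k(0)>1$. Put $\mathcal P=(\omega_-,\infty)\times(0,1)$.

The singular points satisfy $r\ell_{jk}(ij\omega)=1$ for some $j\ge1$, which bounds $j\omega$. The analytic function $\nu\mapsto\operatorname{Im}\ell_n(i\nu)$ has isolated zeros unless $\ell_n\equiv0$. Indeed, if it vanished identically, reflection would extend $\ell_n$ to an entire function tending to zero at infinity. Hence there are finitely many singular points. Decreasing $\omega_-$, we may assume that none with $j=1$ lies on the line $\omega=\omega_-$.

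For a given $Z$, the winding numbers add up to that of $1-r\ell_k(i\omega)$ along the boundary of $\mathcal P$. Only two sides contribute.

- On $\omega=\omega_-$, as $r$ increases from $0$ to $1$, the function traces a straight segment. As $\omega_-\to0$, the change in its argument tends to $0$ if $\ell_k(0)<1$. It tends to $+\pi$ if $\ell_k(0)>1$, because then $\ell_k'(0)<0$.
- On $r=1$, as $\omega$ increases from $0$ to $\infty$, the argument principle gives a change of $-\pi N_k(Z)$.

The total is a multiple of $2\pi$, so it equals $-2\pi\lfloor N_k(Z)/2\rfloor$. Up to a common sign, the crossing numbers therefore add up to the sum in (3.2).

Suppose that there is no nonstationary solution at $r=1$. By hypothesis there is no singular point there either, so nonstationary solutions cannot accumulate at $r=1$. Lemma 2.2 and the choice of $\omega_-$ then show that $\mathcal S$ is compact. By Proposition 3.1 the crossing numbers sum to zero, contradicting (3.2). ∎

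**Remark 3.3.** Consider the conduction delay example of [8], with $\eta_0=0.1$, $\Delta=0.03$, $\kappa=1.5$, $A=0.1$ and $B=0.3$. Uniform states solve $m=0.1+0.3\pi F(m)$, so $m\ge0.1$. In this range $0<\arg w<0.15$, and hence

$$F'(m)=\frac23\operatorname{Re}\frac{3+1/w}{(1+w)^3}>0 .$$

Since $F(0.1)>0.3$, every solution has $m>0.36$. For such $m$ we have $\operatorname{Re}w>0.6$ and $F'(m)<0.76$. Thus there is exactly one uniform state, and its index is $+1$. For $k\ge2$ we have $\ell_k(0)=0$, so $N_k$ is even.

Consequently, *at every point $(\tau,c)$ off the Hopf curves where the uniform state is unstable to a wavenumber $k\ge2$, a traveling wave $z(kx+\omega t)$ exists.* The same is true for any distribution $S$ of delays and speeds.

### 3.3. Periodic solutions with spatial structure

Now let $Y$ be any of the three classes. We assume that $1-L_Z(0)$ is invertible on $Y_0$ for every stationary state $Z\in Y$. By compactness there are then finitely many such states.

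Call $\omega>0$ a *Hopf frequency* if, for some $Z$, the restriction of $L_Z(i\omega)$ to $Y_1$ has an eigenvalue of modulus one. Let $n(Z,\omega)$ count its eigenvalues of modulus greater than one, and put

$$\Sigma(\omega)=\sum_Z\iota(Z)\,n(Z,\omega).$$

None of these quantities depends on $\tau$.

**Theorem 3.4.** *Suppose that $\omega_1>0$ is not a Hopf frequency and that $\Sigma(\omega_1)\ne0$. Then there is a smallest Hopf frequency $\omega_2>\omega_1$, and the following hold.*

(i) *A Hopf point emits a compact connected set of solutions $(\omega,\phi,J)$ of (2.8), with $r=1$, whose frequencies cover $[\omega_1,\omega_2]$. Only finitely many of its points are stationary.*

(ii) *For all sufficiently large $\tau$, equation (2.1) has nonstationary solutions in $Y$ with frequencies in $[\omega_1,\omega_2]$. Their number, modulo translations, tends to infinity with $\tau$.*

*If instead of $\Sigma(\omega_1)\ne0$ we assume that $n(Z,\omega_1)>0$ for one state $Z$, then a branch of nonstationary solutions emanates from $Z$. Either such a branch satisfies (i), and (ii) holds, or such a branch meets another stationary state.*

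*Proof.* Take $r=1$ and $\mathcal P=\{\omega e^{i\phi}:\omega>\omega_1\}$. If $L_Z(i\nu)$ has an eigenvalue of modulus one, then $L_Z(-i\nu)$ has the conjugate eigenvalue. In that case $1$ is an eigenvalue of $L_Z(i\nu)\otimes L_Z(-i\nu)$. This compact operator is analytic near the real $\nu$-axis and tends to zero as $|\nu|\to\infty$. By the analytic Fredholm theorem, only finitely many such $\nu$ occur. Hence there are finitely many singular points with $\omega\ge\omega_1$.

As $\phi$ runs once around the circle, $\det_2(1-e^{-i\phi}L_Z(i\omega)|_{Y_1})$ winds $-n(Z,\omega)$ times. This number is zero for large $\omega$. The crossing numbers of $Z$ therefore add up to $\iota(Z)n(Z,\omega_1)$, up to a sign independent of $Z$.

Since $\Sigma(\omega_1)\ne0$, Proposition 3.1 provides a noncompact component of $\mathcal S$ containing a point with nonzero crossing number. That point has $\omega\ge\omega_2$. By Lemma 2.2 the closure $\mathcal C$ of this component is compact, so it must reach $\omega=\omega_1$. Its stationary points are singular, and (i) follows. Applying the same argument to the crossing numbers of $Z$ alone gives the final alternative.

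To prove (ii), choose $[\omega',\omega'']\subset[\omega_1,\omega_2]$ over which $\mathcal C$ has no stationary points. By Whyburn's separation lemma, $\mathcal C$ has a connected subset $\mathcal C'$ whose frequencies are exactly $[\omega',\omega'']$. Call $\tau$ *exceptional* if $\omega\tau\not\equiv\phi\pmod{2\pi}$ throughout $\mathcal C'$. In that case $\omega\tau-\phi$ has a continuous representative $f_\tau:\mathcal C'\to(0,2\pi)$.

For two exceptional delays, $f_\tau-f_{\tau'}-\omega(\tau-\tau')$ is continuous with values in $2\pi\mathbb Z$, and hence is constant. Therefore

$$|\tau-\tau'|\,(\omega''-\omega')<4\pi ,$$

so the exceptional delays form a bounded set. Every other delay admits a solution with frequency in $[\omega',\omega'']$.

We may use any finite number of disjoint subintervals. One solution is counted in at most $\omega_+/\omega_1$ of them, because the frequency of its least period is at most $\omega_+$. This proves (ii). ∎

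When $Z$ is a bump and $Y$ is the even class, the solutions near the Hopf point are breathing bumps.

**Remark 3.5.** The distributed delay example of [8] has $\eta_0=-0.4$, $\Delta=0.04$, $\kappa=2$, $A=0.1$ and $B=0.3$. We take from [8] its list of uniform states $Z_1,Z_2,Z_3$ and substitute them in (3.1). This gives the following rounded values.

| State | $w$ | $\ell_0(0)$ | $\pi\kappa B\,\lvert\chi(m,1.7i)\rvert$ |
|---|---|---|---|
| $Z_1$ | $0.043+0.462i$ | $-0.58$ | $0.53$ |
| $Z_2$ | $0.309+0.065i$ | $2.2$ | $0.53$ |
| $Z_3$ | $0.852+0.023i$ | $0.55$ | above $13$ |

Thus $\Sigma(1.7)=1$ for traveling waves with $k=1$ whenever $|\int e^{-1.7is}dS|\ge1/13$. This covers both kernels of [8] for $0<a\le2$.

In the standing wave class the stationary states are again uniform, and only the mode $\cos x$ contributes to $Y_1$. The count is therefore the same, and there is also a branch that begins as standing waves.

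## 4. Stability of dynamic solutions

### 4.1. Periodic solutions

Let $z$ be a nonstationary solution of (2.1) with period $T=2\pi/\omega$, and put $\phi=\omega\tau$. For a $T$-periodic complex function $q(x,t)$ and $\operatorname{Re}\lambda>-\beta$, estimate (2.5) shows that

$$(\partial_t+\lambda-2iw)v_+=-iq,\qquad(\partial_t+\lambda+2i\overline w)v_-=iq\tag{4.1}$$

have unique $T$-periodic solutions. Put

$$\mathcal R(\lambda)q=\tfrac12\big[h'(w)v_++\overline{h'(w)}v_-\big].$$

Let $\mathcal L(\lambda)q$ be obtained by multiplying the coefficient of $e^{i(nx+j\omega t)}$ in $\mathcal R(\lambda)q$ by $\kappa e^{-ij\phi}Q_n(\lambda+ij\omega)$. After passing through the neurons and synapses, an input perturbation $e^{\lambda t}q$ returns as $e^{\lambda(t-\tau)}\mathcal L(\lambda)q$. In particular, $\mathcal L(0)$ is the Jacobian of the self-consistency map.

By (4.1), $\mathcal R(\lambda)$ gains one time derivative in $L^2$. By (2.3),

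$$\sum_{n,j}\frac{|Q_n(\lambda+ij\omega)|^2}{1+j^2}<\infty .$$

Hence $\mathcal L(\lambda)$ is an analytic family of Hilbert–Schmidt operators on $L^2$. By the Cauchy–Schwarz inequality, functions in its range have absolutely convergent Fourier series. Moreover $\|\mathcal L(\lambda)\|\le C/(\operatorname{Re}\lambda+\beta)$. We define

$$E(\lambda)=\det\nolimits_2\big(1-e^{-\lambda\tau}\mathcal L(\lambda)\big),\qquad\operatorname{Re}\lambda>-\beta .$$

Conjugation by $e^{i\omega t}$ shows that $\mathcal L(\lambda+i\omega)$ is unitarily equivalent to $e^{i\phi}\mathcal L(\lambda)$. Thus $E$ has period $i\omega$.

Let $d\in\{1,2\}$ be the dimension of the span of $\partial_xz$ and $\partial_tz$. The functions $\partial_xJ$ and $\partial_tJ$ are fixed by $\mathcal L(0)$, so $E$ vanishes at $0$ to order at least $d$.

Initial data belong to the space $\mathcal X$ of continuous histories $\varphi$ on $\mathbb T\times(-\infty,0]$ such that $e^{\beta t}\varphi\to0$ uniformly as $t\to-\infty$. The norm is $\sup e^{\beta t}|\varphi|$. We call $z$ *exponentially stable* if solutions starting near it remain near it and converge exponentially to a translate of $z$ in space and time.

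**Theorem 4.1.**

(i) *If the only zeros of $E$ with $\operatorname{Re}\lambda\ge0$ are the points of $i\omega\mathbb Z$, and they have order $d$, then $z$ is exponentially stable.*

(ii) *If $E$ has a zero with $\operatorname{Re}\lambda>0$, then the set of translates of $z$ is unstable.*

*Proof. Step 1: the period map.* Since $H$ is quadratic and $2\beta\le\beta_0$, the right-hand side of (2.1) is a continuous real polynomial map from $\mathcal X$ to $C(\mathbb T)$. The time-$T$ map $\Pi$ is therefore smooth near the history $\varphi_0$ of $z$. By Lemma 2.2, $z$ is $C^1$. The histories of its translates form a compact $d$-dimensional $C^1$ manifold $\Gamma$ of fixed points of $\Pi$.

The derivative $\mathcal M=D\Pi(\varphi_0)$ is conjugate to the period map of

$$\partial_tv=2iwv-i\kappa\,\mathcal Kf,\qquad f=\operatorname{Re}\big(h'(w)v\big).\tag{4.2}$$

*Step 2: the essential spectrum.* Let $\mathcal M_0$ be the period map of (4.2) without its last term. By (2.5) and the weight in $\mathcal X$, we have $\|\mathcal M_0^n\|\le Ce^{-\beta nT}$. The difference between the two solutions vanishes for $t\le0$, and for $0\le t\le T$ it equals

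$$-i\kappa\int_0^t\exp\Big(\int_{t'}^t2iw\Big)\,(\mathcal Kf)(x,t')\,dt' .$$

Write $\mathcal Kf=\partial_t\mathcal K\tilde f$, where $\tilde f=\int_0^tf$. By the weighted form of (2.4), $\mathcal K\tilde f$ is bounded in $C^1(\mathbb T\times[0,T])$ by a multiple of the norm of the initial history. Integration by parts and the Arzelà–Ascoli theorem show that $\mathcal M-\mathcal M_0$ is compact. Outside the disc of radius $e^{-\beta T}$, the spectrum of $\mathcal M$ thus consists of isolated eigenvalues of finite multiplicity.

*Step 3: multiplicities.* Let $\operatorname{Re}\lambda_0>-\beta$. The map $\mathcal M$ is invertible on its generalized eigenspace for $e^{\lambda_0T}$, so vectors in this space extend to solutions for all $t$. They correspond bijectively to complexified solutions of (4.2) of the form $e^{\lambda_0t}\sum_nt^nv_n$, where the sum is finite and the $v_n$ are $T$-periodic.

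By (2.5), such a solution is determined by its input perturbation. That perturbation can be written uniquely as $\operatorname{Res}_{\lambda=\lambda_0}e^{\lambda t}q(\lambda)$, where $q(\lambda)$ is a polynomial in $(\lambda-\lambda_0)^{-1}$ with periodic coefficients and no constant term. Equation (4.2) holds exactly when

$$\big(1-e^{-\lambda\tau}\mathcal L(\lambda)\big)q(\lambda)\quad\text{is regular at }\lambda_0 .$$

Solutions $q$ with coefficients in $L^2$ are continuous, by the smoothing property of $\mathcal L$. They are the Jordan chains of this operator function, and the dimension of their space is the order of the zero of $E$ at $\lambda_0$ [16]. To see this, split $e^{-\lambda\tau}\mathcal L$ near $\lambda_0$ into a finite-rank part and a part of norm less than one, and apply the Smith normal form to the resulting matrix. Hence the order of the zero equals the algebraic multiplicity of $e^{\lambda_0T}$.

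*Step 4: nonlinear stability.* In case (i), the spectral projection $P$ of $\mathcal M$ for the eigenvalue $1$ has the tangent space of $\Gamma$ as its range. The rest of the spectrum lies in a disc of radius less than one. Choose $N$ so that $\mathcal M^N$ has norm at most $1/4$ on $\ker P$.

Near $\varphi_0$, the decomposition $\varphi=\psi+e$, with $\psi\in\Gamma$ and $e\in\ker P$, defines $C^1$ coordinates. As $\varphi\to\varphi_0$,

$$\Pi^N(\psi+e)=\psi+\mathcal M^Ne+o(1)\|e\| .$$

The new coordinates therefore satisfy $\|e'\|\le\|e\|/2$ and $\|\psi'-\psi\|\le\|e\|$. Iteration proves (i).

In case (ii), $\Pi$ has a nontrivial local strong unstable manifold [17], which meets $\Gamma$ only at $\varphi_0$. Any other point on it has a backward orbit converging to $\varphi_0$. This gives solutions that start arbitrarily near $\varphi_0$ and reach a fixed positive distance from $\Gamma$. Their histories are uniformly close to that of $z$, so they respect the constraint $|z|\le1$. ∎

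Fourier truncations of $\mathcal L(\lambda)$ converge in the Hilbert–Schmidt norm, locally uniformly in $\lambda$. By Hurwitz's theorem, the zeros of the truncated determinants converge to those of $E$, with their multiplicities.

### 4.2. Traveling waves

For a wave $w=w(\xi)$ with $\xi=x+\omega t$, equations (4.1) can be solved explicitly. Put

$$\mu=2i\langle w\rangle,\qquad\Psi(\xi)=\exp\Big(\frac{2i}{\omega}\int_0^\xi(w-\langle w\rangle)\Big),$$

and expand $h'(w)\Psi=\sum\mathsf a_ne^{in\xi}$ and $1/\Psi=\sum\mathsf b_ne^{in\xi}$. The substitutions $v_+=\Psi y_+$ and $v_-=\overline\Psi y_-$ give equations with constant coefficients. The coefficient of $e^{ij\xi}$ in $\mathcal R(\lambda)e^{il\xi}$ is therefore

$$\chi_{jl}(\lambda)=\frac12\sum_{n\in\mathbb Z}\left[\frac{-i\,\mathsf a_{j-n}\mathsf b_{n-l}}{\lambda+in\omega-\mu}+\frac{i\,\overline{\mathsf a_{n-j}}\;\overline{\mathsf b_{l-n}}}{\lambda+in\omega-\overline\mu}\right].$$

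**Corollary 4.2.** *Let $G=A+B\cos x$ and $\sigma=0$, and define*

$$E_3(\lambda)=\det\Big[\delta_{jl}-\kappa\,e^{-(\lambda+ij\omega)\tau}Q_j(\lambda+ij\omega)\,\chi_{jl}(\lambda)\Big]_{j,l=-1}^{1}.$$

*The wave is exponentially stable if the only zero of $E_3$ with $\operatorname{Re}\lambda\ge0$ is a simple zero at $0$. It is unstable if $E_3$ has a zero with $\operatorname{Re}\lambda>0$.*

*Proof.* Here $d=1$. Decompose $L^2$ into the subspaces $e^{in\omega t}L^2(d\xi)$, $n\in\mathbb Z$. On the subspace with $n=0$, the operator $1-e^{-\lambda\tau}\mathcal L(\lambda)$ has the entries displayed above, with $j,l\in\mathbb Z$. On the $n$th subspace, $\lambda$ is replaced by $\lambda+in\omega$. Since $Q_j=0$ for $|j|\ge2$, each block has the zeros of the corresponding $3\times3$ determinant, with the same orders. Now apply Theorem 4.1. ∎

No modes have been discarded. Once the profile is known, two Fourier expansions determine $E_3$ for all $\lambda$.

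### 4.3. Reappearance of periodic solutions

The solution $z$ exists at every $\tau\ge0$ with $\omega\tau\equiv\phi$, and $\mathcal L(\lambda)$ is the same at all these delays. Let $\operatorname{spr}$ denote the spectral radius.

**Theorem 4.3.**

(i) *If $\operatorname{spr}\mathcal L(i\nu)<1$ for $0<|\nu|\le\omega/2$, and the eigenvalue $1$ of $\mathcal L(0)$ has algebraic multiplicity $d$, then $z$ is exponentially stable at all these delays.*

(ii) *If $\operatorname{spr}\mathcal L(i\nu)>1$ for some real $\nu$, then $z$ is unstable at all but finitely many of them.*

*Proof.* (i) The function $\log\operatorname{spr}\mathcal L(\lambda)$ is subharmonic [18] and $i\omega$-periodic, and it tends to $-\infty$ as $\operatorname{Re}\lambda\to\infty$. The spectral radius is continuous on compact operators, so this function is nonpositive on the imaginary axis. By the maximum principle it is negative for $\operatorname{Re}\lambda>0$. Since $|e^{-\lambda\tau}|\le1$, the only zeros of $E$ in the closed right half-plane lie in $i\omega\mathbb Z$.

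Hopf's boundary lemma gives $\operatorname{spr}\mathcal L(\lambda)\le1-\lambda/C$ for small real $\lambda>0$. Each of the $d$ eigenvalues of $e^{-\lambda\tau}\mathcal L(\lambda)$ near $1$ is then at distance at least $\lambda/C$ from $1$. The zero of $E$ at $0$ thus has order exactly $d$, and Theorem 4.1 applies.

(ii) Choose $\nu_\tau\in(2\pi/\tau)\mathbb Z$ with $\nu_\tau\to\nu$ as $\tau\to\infty$. Locally uniformly in $\zeta$,

$$E(i\nu_\tau+\zeta/\tau)\to\det\nolimits_2\big(1-e^{-\zeta}\mathcal L(i\nu)\big).$$

The limit is not identically zero, and it has a zero with $\operatorname{Re}\zeta>0$. Hurwitz's theorem and Theorem 4.1 complete the proof. ∎

## 5. Stable waves for weak coupling

We now verify the condition of Theorem 4.3(i) for an explicit range of models. Let $\eta_0>0$, $w_0=\sqrt{\eta_0}$ and $\omega_0=2w_0$.

**Theorem 5.1.** *Suppose that $|Q_n(i\omega_0)|$, $n\ge0$, attains its maximum at a single wavenumber $k$. Fix the ratio $K=\kappa/\Delta$ so that*

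$$\gamma:=\tfrac12|K|\,w_0h'(w_0)\,|Q_k(i\omega_0)|>1 .$$

*There are $\Delta_0,c_0>0$ such that, for $0<\Delta<\Delta_0$ and every $\tau\ge0$, equation (2.1) has at least $c_0\Delta\tau-2$ exponentially stable solutions $z(kx+\omega t)$ with different frequencies.*

*They belong to one family, independent of $\tau$, whose amplitudes stay away from zero as $\Delta\to0$. Each member of the family is stable at every delay at which it exists.*

By (3.1), $\gamma$ is the limit as $\Delta\to0$ of the peak of $|\ell_k(i\nu)|$. Thus $\gamma=1$ is the threshold above which a delay can destabilize the uniform state. For cosine coupling and distributed delays, the selected wavenumber is $k=1$ when $|B|>2|A|$ and $\int e^{-i\omega_0s}dS\ne0$. If $k=0$, the solutions are uniform oscillations.

*Proof. Step 1: existence.* Put $\epsilon=\Delta/w_0$, $\xi=kx+\vartheta$, $J=\eta_0+\Delta f(\xi)$ and $u=(w_0-w)/(w_0+w)$. Then (2.2) becomes

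$$\omega u'=i\omega_0u+\frac\epsilon2(if-1)(1+u)^2,\qquad H=\operatorname{Re}g(u).$$

Here $g(u)=\sum_{n\ge0}g_nu^n$ is analytic in the unit disc, its coefficients are real, and $g_1=-2w_0h'(w_0)$. We fix the phase by requiring the Fourier coefficients $f_{\pm1}$ to equal a real number $\rho/2$.

Write $\omega=\omega_0+\epsilon(\langle f\rangle+\nu)$ and $u=Ue^{i\xi}$. Then $\omega U'=\epsilon X$, where

$$X=-i(\langle f\rangle+\nu)U+\tfrac12(if-1)\big(e^{-i\xi}+2U+U^2e^{i\xi}\big).$$

For $\epsilon\ne0$, the self-consistency problem is equivalent to

$$\omega U'=\epsilon(X-\langle X\rangle),\qquad\langle X\rangle=0,\qquad f_j=Ke^{-ij\phi}Q_{jk}(ij\omega)H_j\quad(j\in\mathbb Z).\tag{5.1}$$

This is a $C^1$ system for $(U,f,\phi)\in C^1(\mathbb T)\times C(\mathbb T)\times\mathbb R$, and it remains regular at $\epsilon=0$. There $U$ is constant and

$$-(1+i\nu)U+\frac{i\rho}{4}(1+U^2)=0,\qquad\rho=Kg_1e^{-i\phi}Q_k(i\omega_0)\,U.\tag{5.2}$$

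The other coefficients of $f$ are then given explicitly by (5.1). For $\nu=0$, equations (5.2) have the solution

$$U=i\alpha,\qquad\rho=4\gamma\alpha,\qquad\alpha=\sqrt{1-1/\gamma},$$

with $\phi$ determined by the argument of the second equation.

Linearizing (5.2) at this solution gives

$$\frac{\delta U}{U}=\frac{1-\alpha^2}{1+\alpha^2}\,\frac{\delta\rho}{\rho},\qquad\frac{\delta\rho}{\rho}=\frac{\delta U}{U}-i\,\delta\phi .$$

These relations force $\delta\rho=\delta\phi=\delta U=0$. The linearization of (5.1) is triangular, with this finite square system as its only nontrivial block, so it is invertible. The implicit function theorem gives a $C^1$ family of solutions for small $(\epsilon,\nu)$, with $|U|$ close to $\alpha<1$.

At $\epsilon=0$ we have $\langle f\rangle=KG_0g_0$ for all $\nu$. Hence, for small fixed $\nu_0$ and small $\epsilon$, the frequency increases strictly by at least $\epsilon\nu_0$ as $\nu$ crosses $[-\nu_0,\nu_0]$. Meanwhile $\phi$ varies by less than $2\pi$. The function $\omega\tau-\phi$ therefore takes at least $\epsilon\nu_0\tau/(2\pi)-2$ values in $2\pi\mathbb Z$, which gives the stated count.

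*Step 2: the limit of $\mathcal L$.* In the variable $u$, the first equation of (4.1) reads

$$(\omega\partial_\vartheta+\lambda-M)v=\frac{i(1+u)^2}{2w_0}\,q,\qquad M=i\omega_0+\epsilon(if-1)(1+u).$$

It contributes $\frac12g'(u)v$ to $\mathcal R(\lambda)q$. As $(\epsilon,\nu)\to0$,

$$\langle M\rangle=i\omega-\epsilon\big(\mu_*+o(1)\big),\qquad\mu_*=1+\frac{\rho\alpha}{2}=\gamma(1+\alpha^2).$$

An integrating factor $1+O(\epsilon)$ replaces $M$ by $\langle M\rangle$, as in Sec. 4.2. The temporal harmonic $j$ then has denominator $\lambda+ij\omega-\langle M\rangle$.

Let $\lambda=\epsilon\Lambda$, with $|\operatorname{Im}\lambda|\le\omega/2$ and $\operatorname{Re}\Lambda\ge-\mu_*/2$. Only the denominator with $j=1$ can be small, and it equals $\epsilon(\Lambda+\mu_*+o(1))$. Since $\kappa=Kw_0\epsilon$, we obtain, uniformly in operator norm,

$$\kappa\mathcal R(\epsilon\Lambda)=\frac{\mathcal R_*}{\Lambda+\mu_*}+o(1),\qquad \mathcal R_*q=\frac{iK}{4}g'(u_*)e^{i\vartheta}\big\langle(1+u_*)^2e^{-i\vartheta}q\big\rangle+\text{c.c.}$$

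Here $u_*=i\alpha e^{i\xi}$, and c.c. denotes the same operator with conjugated coefficients.

In particular, $\|\mathcal L(\epsilon\Lambda)\|$ is small when $|\Lambda|$ is large. For bounded $\Lambda$ and fixed $j$, the multipliers in $\mathcal L$ converge uniformly in $n$. Since $\mathcal R_*$ gains a time derivative, it follows that

$$\mathcal L(\epsilon\Lambda)\to\frac{\mathcal L_*}{\Lambda+\mu_*},\qquad\mathcal L_*=\mathcal K_{\omega_0,\phi}\mathcal R_*,$$

in operator norm.

*Step 3: the spectrum of the limit.* The operator $\mathcal L_*$ annihilates temporal harmonics with $|j|\ge2$, and its range has no component with $j=0$. Its nonzero eigenvalues, with multiplicities, are therefore those of its compression to $j=\pm1$.

By (5.2), $\frac i4Kg_1e^{-i\phi}Q_k(i\omega_0)=\gamma$. On the span of $e^{inx+i\xi}$ and $e^{inx-i\xi}$, the compression is thus

$$\begin{pmatrix}Q_{k+n}/Q_k&0\\0&\overline{Q_{k-n}/Q_k}\end{pmatrix}\;\gamma\begin{pmatrix}1&-\alpha^2\\-\alpha^2&1\end{pmatrix},$$

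where every $Q$ is evaluated at $i\omega_0$. For $n=0$ the eigenvalues are $\mu_*$ and $\gamma(1-\alpha^2)<\mu_*$.

Now let $n\ne0$. The right factor has norm $\mu_*$, attained only on multiples of $(1,-1)^{\mathsf T}$. The diagonal entries have modulus at most one. At least one has modulus less than one, because $|k+n|$ and $|k-n|$ cannot both equal $k$. Hence this block has spectral radius less than $\mu_*$.

The blocks tend to zero as $|n|\to\infty$. So $\mu_*$ is an algebraically simple eigenvalue of $\mathcal L_*$, and the rest of the spectrum lies in a strictly smaller disc.

*Step 4: stability.* Fix a small $y_0>0$ and take $(\epsilon,\nu)$ small. Steps 2 and 3 give $\operatorname{spr}\mathcal L(i\epsilon y)<1$ for $y_0\le|y|\le\omega/(2\epsilon)$.

For $|\Lambda|\le2y_0$, the operator $\mathcal L(\epsilon\Lambda)$ has a simple eigenvalue $\ell(\Lambda)$, analytic and close to $\mu_*/(\Lambda+\mu_*)$. The rest of its spectrum lies strictly inside the unit disc. Translation invariance gives $\ell(0)=1$, and reality gives $\ell(\overline\Lambda)=\overline{\ell(\Lambda)}$.

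Hence $|\ell(iy)|^2=\ell(iy)\ell(-iy)$ is an even analytic function equal to $1$ at $y=0$. It converges, with its derivatives, to $\mu_*^2/(\mu_*^2+y^2)$, so it is strictly concave on $[-y_0,y_0]$. Thus $|\ell(iy)|<1$ for $0<|y|\le y_0$, and Theorem 4.3(i) applies with $d=1$. ∎

## 6. Discussion

We have shown that the self-consistency equation of a delayed next generation neural field controls both the existence and the stability of its periodic solutions. Its a priori bounds turn information about stationary states into global branches. Its linearization, evaluated at shifted frequencies, supplies the stability test that was missing from [8]. The results allow any smooth even coupling function and distributions of conduction speeds.

Several of the ideas have antecedents. Counting roots by loop gains is the Nyquist criterion of control theory. Characteristic equations for undelayed Ott/Antonsen fields appear in [5, 10], and characteristic matrices and operators for periodic delay equations in [19, 20]. For finite-dimensional equations with one delay, the stability of reappearing orbits at large delay was characterized in [11, 21], and the delay-independent stability of equilibria in [22]. Theorem 4.3 is an analogue for spatially extended periodic solutions, and its part (i) holds at short delays as well.

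The limit equations (5.2) are of the type that describes twisted states of Kuramoto oscillators [23, 24]. Theorem 5.1 concerns the full theta neuron field, with one threshold $\Delta_0$ for all delays. A fixed-delay averaging argument would not give this uniformity.

Some questions remain open. We have not evaluated $E$ or $E_3$ along the branches computed in [8], and Theorem 5.1, whose constants are not explicit, does not cover the parameter values used there. For breathing bumps, Theorem 3.4 leaves the possibility that a branch ends at another stationary state. The solutions in Theorems 3.2 and 3.4 may also have more symmetry, or a shorter least period, than was imposed. Finally, all our stability statements concern the field equation (2.1), and do not address finite networks or perturbations off the Ott/Antonsen manifold.

## Appendix A. Proof that there are no slow waves

We prove the two facts used in Theorem 3.2. For a wave with $\xi=kx+\vartheta$, equation (2.8) says that

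$$J_j=r\kappa e^{-ij\omega\tau}Q_{jk}(ij\omega)H_j\qquad(j\ne0).\tag{A.1}$$

### A.1. Condition (a)

For each fixed $j$ we have $Q_{jk}(ij\omega)\to G_{jk}$ as $\omega\to0$. By (2.3), we also have $|Q_{jk}(ij\omega)|\le C(|j|^{-1}+\omega)$. Hence $C_0\sup_{j\ne0}|\kappa Q_{jk}(ij\omega)|<1$ for small $\omega$.

On the other hand, (2.7) gives

$$\|H-\langle H\rangle\|_{L^2}\le\|H-F(\langle J\rangle)\|_{L^2}\le C_0\|J-\langle J\rangle\|_{L^2}.$$

Together with (A.1), this forces $J$ to be constant. Also $|\ell_k(0)|\le C_0|\kappa G_k|<1$, so the second fact is vacuous.

### A.2. Condition (b)

Put $W=\sqrt{J+i\Delta}$ and $F_1(J)=\partial_\lambda\chi(J,0)=\operatorname{Im}[h'(W)/(4W^2)]$. Then

$$3F_1=\operatorname{Im}\frac1{W^2}-\operatorname{Im}\frac{3+W}{(1+W)^3}.$$

The first term is negative. The second, including its minus sign, is a bounded harmonic function of $W$ in the first quadrant. It vanishes on the real axis and equals $8y/(1+y^2)^3$ at $W=iy$. By the maximum principle,

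$$F_1\le\frac{8}{3\sqrt5}\Big(\frac56\Big)^3<0.691 .$$

If $\ell_1(0)>1$, then $\ell_1'(0)=\pi\kappa BF_1(m)-\bar\tau\,\ell_1(0)<0$. This is the second fact.

After a shift, a nonstationary solution has $J=m+\rho\cos\xi$ with $\rho>0$ and $|m|+\rho\le J_*$. The function

$$\tilde w=W+\frac{\omega J'}{4iW^2}$$

solves the Riccati equation $\omega w'=\Delta-iJ+iw^2$ with residual $O(\omega^2\rho)$. It has $\operatorname{Im}\tilde w>0$ for small $\omega$. Subtracting the two equations as in (2.6) and using (2.5) gives $w-\tilde w=O(\omega^2\rho)$, uniformly. Hence

$$H=F(J)+\omega F_1(J)J'+O(\omega^2\rho),\qquad\operatorname{Im}H_1=\omega\rho\,\langle F_1(J)\sin^2\xi\rangle+O(\omega^2\rho).$$

Equation (A.1) with $j=1$ reads

$$\tfrac{\rho}{2}\big(1+i\omega\bar\tau+O(\omega^2)\big)=r\pi\kappa B\,H_1 .$$

Taking imaginary parts and dividing by $\omega\rho/2$, we obtain

$$\bar\tau=2r\pi\kappa B\,\langle F_1(J)\sin^2\xi\rangle+O(\omega)\le0.691\,\pi\kappa B+O(\omega).$$

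For small $\omega$ this contradicts $\bar\tau\ge0.7\pi\kappa B$. ∎
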